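# Foliations by Hawking spheres beyond Schwarzschild asymptotics and small momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foliations of asymptotically flat ends by area-constrained critical spheres of the Hawking energy are known when the metric is Schwarzschild up to $O(|x|^{-2})$ and $|x|^2k$ is small. We construct them for data with arbitrarily large Regge–Teitelboim leading terms, provided one explicit $3\times3$ matrix is invertible. The contribution of the metric to this matrix is always positive definite. The matrix is invertible for generic leading terms, and it is positive definite for harmonic and York asymptotics throughout the physical range $|p|\le m$. An example satisfying the dominant energy condition shows that invertibility cannot be omitted.

## 1. Introduction

Let $(M,g,k)$ be a smooth three-dimensional initial data set with an end identified with the exterior of a ball in $\mathbb R^3$. Let $R$ be the scalar curvature of $g$. For a closed surface $\Sigma$, let $\nu$ be the outward normal, $H$ the mean curvature, $\mathring B$ the trace-free second fundamental form, and $P=\operatorname{tr}_\Sigma k$. The Hawking energy is
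$$
\mathcal E(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac{\mathcal H(\Sigma)}{16\pi}\Big),\qquad \mathcal H(\Sigma)=\int_\Sigma (H^2-P^2)\,dA .
$$
A *Hawking sphere* is a sphere that is critical for $\mathcal H$ among surfaces of the same area. When $k=0$, it is an area-constrained Willmore sphere.

### Previous results

All constructions of foliations at infinity known to me assume
$$
g=\Big(1+\frac m{2|x|}\Big)^4\delta+O(|x|^{-2}),\qquad m>0. \tag{1.1}
$$

- Lamm, Metzger and Schulze [LMS] treated $k=0$ and small perturbations of Schwarzschild. Friedrich [F] extended their method to $k\ne0$.
- Eichmair and Koerber [EK, Theorem 5] treated $k=0$ under (1.1) in $C^4$, assuming $x^i\partial_i(|x|^2R)\le o(|x|^{-2})$ and $R(x)-R(-x)=o(|x|^{-4})$. See [EKMS] for uniqueness.
- Peñuela Diaz [PD] replaced these two $o(\cdot)$ conditions by bounds with small constants. He also allowed $|x|^2|k|+|x|^3|\nabla k|$ to be bounded by a sufficiently small constant, which forces the ADM momentum $p$ to be small.

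Condition (1.1) does not cover the standard boosted slices of the Schwarzschild spacetime. For $k=0$, Laurain conjectured that the foliation exists under the Regge–Teitelboim condition; see [EK, §1].

### New results

Write $\omega=x/|x|$ and
$$
[T]_{j,s}=\limsup_{|x|\to\infty}\sum_{i\le j}|x|^{s+i}|\partial^iT| .
$$
Parity and homogeneity refer to Cartesian components. Following [RT], a *model* is a triple $(h,k_0,R_0)$, smooth on $\mathbb R^3\setminus\{0\}$, where:

- $h$ is an even symmetric tensor, homogeneous of degree $-1$, with $\partial_i\partial_jh_{ij}-\Delta h_{ii}=0$;
- $k_0$ is an odd symmetric tensor, homogeneous of degree $-2$;
- $R_0$ is an even function, homogeneous of degree $-4$.

Let $E$ be the linearized Ricci tensor of $h$. The ADM energy of $\delta+h$ is $m=-\frac1{8\pi}\int_{S^2}E(\omega,\omega)$. We always assume $m>0$. No smallness is imposed on the model.

To a model we attach a symmetric matrix
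$$A=Q+N.$$
The matrix $Q$ is quadratic in $h$ and is given by (4.7) below. To define $N$, put $\Pi=k_0-(\operatorname{tr}k_0)\delta$. For a unit vector $a$, write $t=a\cdot\omega$, $\Pi_{\omega a}=\Pi(\omega,a)$, and so on. Then
$$
N(a,a)=\frac12\int_{S^2}\Big[(1+t^2)R_0+\tfrac12(1-t^2)\Pi_{\omega\omega}^2-(t\Pi_{\omega\omega}-2\Pi_{\omega a})^2-2\Pi_{\omega\omega}\Pi_{aa}\Big]. \tag{1.2}
$$

**Theorem 1.** *Fix a model with $\det A\neq0$ and a number $\Lambda>0$. There are $\eta_0,\epsilon_0,C>0$, depending only on these, with the following property. Let $0\le\eta\le\eta_0$ and assume:*

- **(H1)** $[g-\delta]_{4,1}+[k]_{2,2}+[R]_{2,4}\le\Lambda$.
- **(H2)** $[g-\delta-h]_{3,1}\le\eta$ *and* $[k-k_0]_{2,2}\le\eta$. *If $k_0=0$, the second bound may be replaced by $[k]_{1,2}\le\eta$.*
- **(H3)** *With $R_1=R-R_0$, either*
  - (a) $[R_1]_{1,4}\le\eta$; *or*
  - (b) $A>0$, $\ \limsup |x|^2x^i\partial_i(|x|^2R_1)\le\eta$, *and* $[R_1^{\rm odd}]_{0,4}\le\eta$.

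*Then the following hold.*

1. *A neighbourhood of infinity is smoothly foliated by Hawking spheres*
$$\Sigma_r=\{r\xi(r)+r(1+u_r(\omega))\omega:\omega\in S^2\},\qquad |\Sigma_r|=4\pi r^2,\quad r>r_0 .$$
*Here $\|u_r\|_{W^{4,2}}=O(r^{-1})$ and $\limsup(|\xi|+r|\xi'|)\le C\sqrt\eta$. The Lagrange multiplier $\lambda(r)$ decreases strictly to $0$.*
2. *$\Sigma_r$ is the only Hawking sphere $\Sigma$ of area $4\pi r^2$ for which $r^{-1}\Sigma$ is a radial graph over $S^2$ of $W^{4,2}$ norm less than $\epsilon_0$.*
3. *The area-constrained second variation of $\mathcal H$ at $\Sigma_r$ is nondegenerate and has the same index as $A$. In particular, the leaves are strictly stable if $A>0$.*
4. *$\mathcal E(\Sigma_r)=E_{\rm ADM}+O(r^{-1})$, and*
$$\liminf_{r\to\infty}\ 32\pi r^2\frac{d}{dr}\mathcal E(\Sigma_r)\ge\int_{S^2}(2R_0-\Pi_{\omega\omega}^2)-C\sqrt\eta .$$

**Theorem 2.** *For every model, $Q\ge12\pi m^2\,\mathrm{Id}$. For the Schwarzschild term $h=2m|x|^{-1}\delta$, we have $Q=16\pi m^2\,\mathrm{Id}$.*

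Taking $h=2m|x|^{-1}\delta$, $k_0=0$, $R_0=0$ and (H3b) recovers the existence theorems of [EK] and [PD].

The hypotheses (H1)–(H3) also hold, with $\eta=0$, for every vacuum end with classical Regge–Teitelboim asymptotics
$$g=\delta+h+o(|x|^{-1}),\qquad k=k_0+o(|x|^{-2}),$$
with four and two derivatives respectively. In that case $R_0=|k_0|^2-(\operatorname{tr}k_0)^2$ by the Hamiltonian constraint.

**Corollary 3.**

1. *If $k_0=0$ and $R_0\ge0$, then $A>0$ for every $h$. In particular, every scalar-flat end of positive mass with classical Regge–Teitelboim asymptotics is foliated near infinity by stable area-constrained Willmore spheres.*
2. *Let $h$ be arbitrary, let $R_0\ge|k_0|^2-(\operatorname{tr}k_0)^2$, and let $\Pi$ have York or harmonic form:*
$$\Pi=\tfrac{3}{2|x|^2}\big(p\otimes\omega+\omega\otimes p-(p\cdot\omega)(\delta-\omega\otimes\omega)\big)\quad\text{or}\quad\Pi=\tfrac2{|x|^2}\big(p\otimes\omega+\omega\otimes p-(p\cdot\omega)\delta\big).$$
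*Then $A>0$ whenever $|p|^2<\frac52m^2$. If also $p\ne0$ and $\eta$ is small, the Hawking energy is strictly increasing along the foliation for large $r$.*
3. *For every model, the matrix of $(h,sk_0,s^2R_0)$ is invertible for all but at most three values of $s>0$. Hence $\det A\neq0$ is an open and dense condition.*
4. *Theorem 1 applies to the boosted slices of the Schwarzschild spacetime for all speeds outside a discrete subset of $[0,1)$.*

The positive mass theorem [EHLS] gives $|p|\le m$ for complete data satisfying the dominant energy condition. Part 2 therefore covers all complete vacuum data of positive energy with harmonic asymptotics, a dense class by [CS].

Part 1 proves the existence part of Laurain's conjecture for homogeneous leading terms, under the stated conditions on $R$. We make no claim about the weaker Regge–Teitelboim conditions that have no homogeneous leading term.

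**Theorem 4.** *There is an end satisfying the strict dominant energy condition, $|p|<m$, and (H1), (H2), (H3a) with $\eta=0$, for which $\det A=0$ and conclusion 1 of Theorem 1 fails. No neighbourhood of infinity has a smooth foliation by Hawking spheres whose leaves, divided by their area radii, converge to $S^2$ in $W^{4,2}$.*

As in [EK, PD], we use a Lyapunov–Schmidt reduction. Those papers compute the reduced functional by expanding around Schwarzschild. We instead derive from the Kazdan–Warner identity an exact formula for the obstruction, which is quadratic in the deviation from a round sphere in flat space. We then compute its linearization for an arbitrary model.

## 2. An exact identity

Let $\Sigma$ be a sphere with $H>0$, induced metric $\gamma$ and Gauss curvature $K$. Put
$$
V=P\big(\nabla_\nu\operatorname{tr}k-(\nabla_\nu k)(\nu,\nu)\big)-2\operatorname{div}_\Sigma\big(Pk(\nu,\cdot)^\top\big)+\tfrac12HP^2,
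$$
$$
\mathcal W=\frac{\Delta H}{H}+|\mathring B|^2+\operatorname{Ric}(\nu,\nu)+\frac VH .
$$
Under a variation with normal speed $\alpha$, the first variations are (see [PD, §2])
$$
\Big(\int P^2dA\Big)'=2\int\alpha V\,dA,\qquad \mathcal H'=-2\int\alpha H\mathcal W\,dA . \tag{2.1}
$$
Thus $\Sigma$ is a Hawking sphere exactly when $\mathcal W+\lambda=0$ for a constant $\lambda$.

The Gauss and Codazzi equations read
$$
\tfrac14H^2-K=\operatorname{Ric}(\nu,\nu)-\tfrac12R+\tfrac12|\mathring B|^2,\qquad \operatorname{div}\mathring B=\tfrac12dH+\operatorname{Ric}(\nu,\cdot)^\top. \tag{2.2}
$$
With $w=\log(H/2)$, it follows that
$$
\mathcal W=\Delta w+\tfrac14H^2-K+e,\qquad e:=|\nabla w|^2+\tfrac12|\mathring B|^2+\tfrac12R+\frac VH . \tag{2.3}
$$

**Lemma 5.** *Let $X$ be a conformal Killing field of $(\Sigma,\gamma)$ and let $\psi=-\frac12\operatorname{div}X$. For every constant $\lambda$,*
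$$
\int\psi(\mathcal W+\lambda)\,dA=\int\Big[\psi e+\big(\operatorname{Ric}(\nu,\nu)-\tfrac12R+\tfrac12|\mathring B|^2\big)X(w)\Big]dA. \tag{2.4}
$$

*Proof.* Clearly $\int\psi=0$. The Kazdan–Warner identity [KW, BE] states that $\int X(K)\,dA=0$, so $\int\psi K=0$.

Since $\mathcal L_X\gamma=-2\psi\gamma$, the conformal variation formula for $K$ gives $X(K)=\Delta\psi+2K\psi$. Equivalently, $\Delta\psi=\operatorname{div}(KX)$. Hence
$$
\int\psi\Delta w=-\int KX(w),\qquad \int\tfrac14\psi H^2=\int\tfrac18X(H^2)=\int\tfrac14H^2X(w).
$$
Multiply (2.3) by $\psi$, integrate, and use (2.2). ∎

## 3. The reduction

In this section we assume only (H1). Fix $\theta\in(0,1)$ and consider $|\xi|\le\theta$.

### The model vector fields

Let $S_\xi$ be the Euclidean unit sphere centred at $\xi$, identified with $S^2$ by $\omega\mapsto\xi+\omega$. On it, put $\phi=E(\nu,\nu)$ and $\beta=E(\nu,\cdot)^\top$.

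The tensor $E$ is trace-free, divergence-free and homogeneous of degree $-3$. So $E(x-\xi,\cdot)$ is divergence-free, and computing its flux at infinity gives $\int_{S_\xi}\phi=-8\pi m$. Define a function $v$ of mean zero and a trace-free symmetric tensor $b$ on $S_\xi$ by
$$
\Delta v=-\phi-2m,\qquad \operatorname{div}b=dv+\beta. \tag{3.1}
$$
Trace-free symmetric tensors on $S^2$ satisfy $\|b\|_{W^{1,2}}\le C\|\operatorname{div}b\|_{L^2}$, so $b$ is unique. Its existence is shown in Step 2 below.

Define vector fields on the unit ball by
$$
\begin{aligned}
F_1(\xi)&=\int_{S_\xi}\big(2m\phi-|\nabla v|^2-\tfrac12|b|^2\big)\,\nu,\\
F_2[f](\xi)&=-\frac12\int_{S_\xi}f\,\nu,\\
F_3(\xi)&=-\frac14\nabla_\xi\int_{S_\xi}\Pi(\nu,\nu)^2 .
\end{aligned}\tag{3.2}
$$

### Solving modulo first spherical harmonics

On $\Omega=\{(1-\theta)/2\le|x|\le2\}$, consider the rescaled data with components $g_r(x)=g(rx)$ and $k_r(x)=rk(rx)$. Put $\hat R_r(x)=r^4R(rx)$ and
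$$
\varepsilon=\varepsilon(r)=r^{-1}+\|r(g_r-\delta)-h\|_{C^3(\Omega)}+\|rk_r-k_0\|_{C^2(\Omega)} .
$$
If $k_0=0$, use the $C^1$ norm in the last term.

A quantity depending on $(r,\xi)$ is called $O_*(\varsigma)$ if it and its derivatives under $\partial_\xi$ and $r\partial_r$ are $O(\varsigma)$ for large $r$. The constants depend only on $\theta$, $\Lambda$ and the model.

Let $\Sigma(\xi,u)=\{\xi+(1+u(\omega))\omega\}$. We compute its geometry in $(g_r,k_r)$ and pull it back to $S^2$. Let $\mathcal Y_1$ be the space of first spherical harmonics, and put
$$\kappa=\tfrac12H\,g_r(\omega,\nu)\,\frac{dA}{d\omega}.$$

**Lemma 6.** *For large $r$ there is a unique pair $(u,\lambda)$, in a fixed neighbourhood of $0$ in $(W^{4,2}\cap\mathcal Y_1^\perp)\times\mathbb R$, such that $\Sigma_{r,\xi}:=\Sigma(\xi,u)$ satisfies*
$$
Y:=\kappa(\mathcal W+\lambda)\in\mathcal Y_1,\qquad|\Sigma_{r,\xi}|=4\pi .
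$$
*The solution is smooth in all variables, and $u,\lambda,Y=O_*(r^{-1})$, with $u$ measured in $W^{4,2}$.*

*Proof.* The expression $\kappa(\mathcal W+\lambda)$ is a term linear in $\nabla^4u$ plus a polynomial of degree at most two in $\nabla^3u$. Its coefficients are smooth functions of $\omega$, $\lambda$, the 2-jet of $u$, and the 3-jet of $g_r$ and 1-jet of $k_r$ along the surface. Since $W^{4,2}\subset C^2\cap W^{3,4}$, it defines a smooth map into $L^2$.

By (H1), this map and the area differ from their Euclidean versions by $O(r^{-1})$, together with their first derivatives in $(u,\lambda,\xi,\log r)$. The Euclidean versions do not depend on $(r,\xi)$. Their linearization at $0$ is
$$
(u,\lambda)\mapsto\Big(-\tfrac12\Delta(\Delta+2)u+\lambda,\ 2\int u\Big),
$$
which is an isomorphism onto $(L^2\cap\mathcal Y_1^\perp)\times\mathbb R$.

The contraction principle gives existence, uniqueness and the $O(r^{-1})$ bound. Differentiating the equations gives the derivative bounds. Smoothness follows from elliptic regularity and the implicit function theorem. ∎

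Set $G_r(\xi)=\frac14r^2\mathcal H(\Sigma_{r,\xi})$.

**Proposition 7.** *For large $r$, the surface $\Sigma_{r,\xi}$ is a Hawking sphere if and only if $\nabla G_r(\xi)=0$. Moreover,*
$$
\nabla G_r=F_1+F_2[\hat R_r]+F_3+O_*(\varepsilon),\qquad r\lambda=2m+O_*(\varepsilon). \tag{3.3}
$$

*Proof.* **Step 1: $Y$ is of second order.** By Lemma 6 and (H1):

- $w$ and $\mathring B$ are $O_*(r^{-1})$ in $W^{2,2}$;
- $\gamma$ differs from the round metric by $O_*(r^{-1})$ in $W^{3,2}$;
- along the surface, $\operatorname{Ric}=O_*(r^{-1})$ and $R,V=O_*(r^{-2})$ in $C^0$.

The conformal Killing operator $W^{3,2}\to W^{2,2}$ depends smoothly on $\gamma\in W^{3,2}$, once trace-free tensors for nearby metrics are identified by projection. It is surjective for the round metric. Hence, for $t=a\cdot\omega$, the metric $\gamma$ has a conformal Killing field $X=\nabla t+O_*(r^{-1})$ in $C^1$, and $\psi=t+O_*(r^{-1})$.

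The right side of (2.4) is $O_*(r^{-2})$. The left side is $\int(t+O_*(r^{-1}))Y\,d\omega$. Since $Y\in\mathcal Y_1$ and $a$ is arbitrary, $Y=O_*(r^{-2})$. Using (2.4) again,
$$
\int tY\,d\omega=\int\big[te+\operatorname{Ric}(\nu,\nu)\langle\nabla t,\nabla w\rangle\big]d\omega+O_*(r^{-3}). \tag{3.4}
$$

**Step 2: the leading terms.** By Step 1, the equation $\mathcal W+\lambda=Y/\kappa$ and the Codazzi equation give
$$
\Delta w+\operatorname{Ric}(\nu,\nu)+\lambda=O_*(r^{-2}),\qquad \operatorname{div}\mathring B-dw-\operatorname{Ric}(\nu,\cdot)^\top=O_*(r^{-2})
$$
in $L^2$. Here the operators may be taken to be those of the round metric, and $\mathring B$ may be replaced by its round trace-free part.

We have $r\operatorname{Ric}(\nu,\nu)=\phi+O_*(\varepsilon)$ and $r\operatorname{Ric}(\nu,\cdot)^\top=\beta+O_*(\varepsilon)$. The first equation therefore gives
$$
r\lambda=2m+O_*(\varepsilon),\qquad r\,dw=dv+O_*(\varepsilon)\quad\text{in }L^2 .
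$$
The second gives $\operatorname{div}(r\mathring B)=dv+\beta+O_*(\varepsilon)$.

Apply this first to the data $(\delta+h,0)$. They satisfy (H1) for some $\Lambda$ and have $\varepsilon=r^{-1}$ relative to the model $(h,0,0)$. We find that $dv+\beta$ lies in the closed range of the divergence, so $b$ exists. For general data we then obtain $r\mathring B=b+O_*(\varepsilon)$ in $L^2$.

Since $\hat R_r$ is bounded in $C^2$, the scalar curvature of $g_r$ on the surface is $r^{-2}\hat R_r(\xi+\omega)+O_*(r^{-3})$.

Finally, $V$ is a sum of contractions of $k_r\otimes k_r$ and $k_r\otimes\partial k_r$, with coefficients within $O_*(r^{-1})$ of their values on the Euclidean sphere. Hence $r^2V=V_0+O_*(\varepsilon)$, where $V_0$ is computed on $S_\xi$ from $(\delta,k_0)$. When $k_0=0$ the $C^1$ norm in $\varepsilon$ suffices, because $\partial^2k_r$ occurs in the derivatives of $V$ only multiplied by $k_r$.

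**Step 3: the gradient.** The area is fixed and $\partial_au\perp\mathcal Y_1$. So (2.1) gives
$$
\partial_aG_r=-r^2\int Y\Big(\frac{g_r(a,\nu)}{g_r(\omega,\nu)}+\partial_au\Big)d\omega=-r^2\int Y\big(t+O_*(r^{-1})\big)d\omega .
$$
Thus $\nabla G_r=0$ exactly when $Y=0$, which is equivalent to criticality. By (3.4) and Step 2,
$$
\partial_aG_r=-\int\Big[t\big(|\nabla v|^2+\tfrac12|b|^2+\tfrac12\hat R_r+\tfrac12V_0\big)+\phi\langle\nabla t,\nabla v\rangle\Big]+O_*(\varepsilon).
$$
The $V_0$ term is $F_3\cdot a$ by (2.1). Since $\nabla t$ is conformal, $\int\Delta v\,\langle\nabla t,\nabla v\rangle=0$. Therefore
$$-\int\phi\langle\nabla t,\nabla v\rangle=2m\int\langle\nabla t,\nabla v\rangle=2m\int t\phi .$$
This proves (3.3). ∎

## 4. The matrix $A$ and the proof of Theorem 2

Put $F=F_1+F_2[R_0]+F_3$. By parity, $F(0)=0$. We define
$$Q=DF_1(0).$$
This matrix is symmetric: apply (3.3) to $(\delta+h,0)$ and note that $F_2[f]$ is always a gradient. We first show that $DF(0)=Q+N=A$, and then compute $Q$.

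Fix a unit vector $a$. On $S^2$ we have $\nabla^2t=-t\gamma$ and $|\nabla t|^2=1-t^2$.

### The terms $F_2$ and $F_3$

Split $\partial_af$ into radial and tangential parts and integrate by parts. This gives
$$
DF_2[f](0)(a,a)=\frac12\int_{S^2}\Big[(1-t^2)f-t^2\,x^i\partial_i(|x|^2f)\Big]. \tag{4.1}
$$
For $f=R_0$, this equals $\frac12\int(1+t^2)R_0$.

For $F_3$, parametrize $S_{sa}$ by $\omega\mapsto\rho\,\omega$, where
$$
c=\sqrt{1-s^2(1-t^2)},\qquad\rho=c+st. \tag{4.2}
$$
The normal is $\rho\omega-sa$ and the area element is $\rho^2c^{-1}d\omega$. Therefore
$$
\int_{S_{sa}}\Pi(\nu,\nu)^2=\int_{S^2}c^{-1}\big(\rho\Pi_{\omega\omega}-2s\Pi_{\omega a}+s^2\rho^{-1}\Pi_{aa}\big)^2 .
$$
The coefficient of $s^2$ in the integrand is
$$(t\Pi_{\omega\omega}-2\Pi_{\omega a})^2-\tfrac12(1-t^2)\Pi_{\omega\omega}^2+2\Pi_{\omega\omega}\Pi_{aa}.$$
Hence $D(F_2[R_0]+F_3)(0)=N$.

### Differentiating $F_1$

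On $S^2=S_0$, write the tangential part of $E$ as $\tau-\frac12\phi\gamma$ with $\tau$ trace-free. Since $E$ is homogeneous of degree $-3$, the equation $\operatorname{div}E=0$ becomes
$$
\operatorname{div}\beta=0,\qquad\operatorname{div}\tau=\tfrac12d\phi .
$$
Write $\beta=*d\chi$ with $\int\chi=0$, and set
$$
Xf=\langle df,dt\rangle,\qquad Lf=*(df\wedge dt).
$$
Then $\beta(\nabla t)=L\chi$. The operator $L$ generates the rotations about $a$. It is skew-adjoint and commutes with $\Delta$ and with multiplication by $t$. We also have
$$
(\Delta+2)(tf)=t\Delta f+2Xf,\qquad\Delta Xf=X\Delta f-2t\Delta f. \tag{4.3}
$$

Parametrize the family $S_{sa}$ by normal motion, and let a dot denote the derivative at $s=0$. The normal speed is $t$, so $\dot\gamma=2t\gamma$ and $\dot\nu=-\nabla t$. Consequently
$$
\dot\phi=-3t\phi-2L\chi,\qquad\dot\beta=-2t\beta+\tfrac32\phi\,dt-\tau(\nabla t,\cdot).
$$
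The variation of $\gamma$ is conformal, so $\dot b$ is trace-free. Differentiating (3.1) gives
$$
\begin{aligned}
\Delta\dot v&=-t\Delta v-6mt+2L\chi,\\
\operatorname{div}\dot b&=2t\,dv+d\dot v+\tfrac32\phi\,dt-\tau(\nabla t,\cdot).
\end{aligned}\tag{4.4}
$$

Next,
$$\Big(\int(a\cdot\nu)\phi\,dA\Big)^{\displaystyle\cdot}=\int\big[-(1-t^2)\phi+t\dot\phi+2t^2\phi\big]=-\int\phi=8\pi m.$$
The variation of $\gamma$ leaves $|\nabla v|^2dA$ unchanged and changes $|b|^2dA$ at the rate $-2t|b|^2dA$. Thus (3.2) yields
$$
Q(a,a)=16\pi m^2+\int\Big[(1-t^2)|\nabla v|^2+\tfrac12|b|^2+2\dot v\operatorname{div}(t\nabla v)+\langle tb,\tfrac12tb-\dot b\rangle\Big]. \tag{4.5}
$$

### Expansion in spherical harmonics

A subscript $j$ denotes the component of degree $j$. Put $n=(j-1)(j+2)$, so that $\Delta=-(n+2)$ in degree $j$. Norms and inner products of functions are now those of $L^2(S^2)$.

For a trace-free symmetric tensor $S$, let $\mathcal DS=\operatorname{div}\operatorname{div}S$ and $\mathcal CS=*d\operatorname{div}S$. Every such tensor has the form $\mathring\nabla^2f+*\mathring\nabla^2f'$, and $\operatorname{div}\mathring\nabla^2f=\frac12d(\Delta+2)f$. Hence $\mathcal DS$ and $\mathcal CS$ contain only degrees $j\ge2$, and
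$$
\int\langle S,S'\rangle=\sum_{j\ge2}\frac{2}{n(n+2)}\Big(\langle(\mathcal DS)_j,(\mathcal DS')_j\rangle+\langle(\mathcal CS)_j,(\mathcal CS')_j\rangle\Big). \tag{4.6}
$$

Because $\nabla^2t$ is pure trace,
$$\operatorname{div}\big(S(\nabla t,\cdot)\big)=\langle\operatorname{div}S,dt\rangle,\qquad *d\big(S(\nabla t,\cdot)\big)=*(dt\wedge\operatorname{div}S).$$
Together with (3.1), (4.3) and (4.4), these identities give
$$
\begin{array}{c|cc}
S&\mathcal DS&\mathcal CS\\\hline
b&\Delta v&\Delta\chi\\
tb&(\Delta+2)(tv)+2L\chi&(\Delta+2)(t\chi)-2Lv\\
\dot b&(\Delta+2)(2tv-Xv)+2L\chi&-2(\Delta+1)Lv
\end{array}
$$
For the last row, (4.4) gives $\mathcal C\dot b=-2Lv+2L\phi$ and
$$\mathcal D\dot b=2t\Delta v+2Xv+\Delta\dot v+X\phi-3t\phi=4t\Delta v+2Xv-X\Delta v+2L\chi .$$

Put $T_j=(tv)_j$ and $U_j=(Xv)_j$. Since $h$ is even, so is $v$. Thus $v_1=0$, and $T_j=U_j=0$ for even $j$. The first row of the table shows that $\chi_1=0$.

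We now evaluate the four terms under the integral in (4.5). The first two contribute
$$
\|Xv\|^2+\|Lv\|^2+\sum_{j\ge2}\frac{n+2}n\big(\|v_j\|^2+\|\chi_j\|^2\big).
$$
By (4.3), $(t\Delta v)_j=-nT_j-2U_j$ and $(\operatorname{div}(t\nabla v))_j=-nT_j-U_j$. So the third term contributes
$$
-6m\langle t,U_1\rangle+\sum_{j\ge1}\frac2{n+2}\big\langle nT_j+2U_j+2L\chi_j,\ nT_j+U_j\big\rangle .
$$
By (4.6) and the table, the fourth term contributes
$$
\begin{aligned}
\sum_{j\ge2}\frac2{n(n+2)}\Big[&\big\langle -nT_j+2L\chi_j,\ \tfrac32nT_j-nU_j-L\chi_j\big\rangle\\
&+\big\langle n(t\chi)_j+2Lv_j,\ \tfrac n2(t\chi)_j+(2n+3)Lv_j\big\rangle\Big].
\end{aligned}
$$

The terms $\langle U_j,L\chi_j\rangle$ cancel. The remaining terms that couple $v$ and $\chi$ add up to
$$4\langle tv,L\chi\rangle+4\langle t\chi,Lv\rangle=0 .$$
Degree one contributes $3\|U_1\|^2-6m\langle t,U_1\rangle=3\|U_1-mt\|^2-4\pi m^2$. Collecting the rest,
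$$
\begin{aligned}
Q(a,a)={}&12\pi m^2+3\|U_1-mt\|^2\\
&+\sum_{j\ge3}\frac{(2n^2-3n)\|T_j\|^2+8n\langle T_j,U_j\rangle+(n+6)\|U_j\|^2}{n+2}\\
&+\sum_{j\ge2}\frac{(n+2)^2\|\chi_j\|^2-4\|L\chi_j\|^2}{n(n+2)}\\
&+\sum_{j\ge2}\Big[\frac{n+2}n\|v_j\|^2+\frac{n}{n+2}\|(t\chi)_j\|^2+\Big(1+\frac{8n+12}{n(n+2)}\Big)\|Lv_j\|^2\Big].
\end{aligned}\tag{4.7}
$$

All three sums are nonnegative. In the first, $n\ge10$, so
$$(2n^2-3n)(n+6)-16n^2=n(2n^2-7n-18)>0 .$$
In the second, $\|L\chi_j\|\le j\|\chi_j\|$ and $n+2=j(j+1)>2j$. The third is a sum of squares. Hence $Q\ge12\pi m^2\,\mathrm{Id}$.

For Schwarzschild, $v=\chi=0$ at $\xi=0$, and (4.7) equals $16\pi m^2$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Take $\theta=\frac12$. Fix any $\sigma\in(\sqrt\eta,2\sqrt{\eta_0})$ and let $r$ be large, so that $\varepsilon\le C\sigma$. By Proposition 7,
$$
\nabla G_r=F+Z_r+O_*(\sigma),\qquad Z_r=F_2[\hat R_r-R_0].
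$$
In case (a), $Z_r=O_*(\sigma)$.

In case (b) we treat $Z_r$ as in [EK].

- Integrating the radial inequality from infinity gives $R_1\ge-C\sigma|x|^{-4}$. By (4.1), $DZ_r(0)\ge-C\sigma$.
- Interpolation with (H1) gives $[R_1^{\rm odd}]_{1,4}\le C\sigma$. Only the odd part of $R_1$ contributes to $Z_r(0)$, so $|Z_r(0)|+|r\partial_rZ_r(0)|\le C\sigma$.
- By (H1), $DZ_r$ and $r\partial_rZ_r$ are uniformly Lipschitz in $\xi$.

In both cases, therefore,
$$
|\nabla G_r(0)|\le C\sigma,\qquad|r\partial_r\nabla G_r(\xi)|\le C(\sigma+|\xi|). \tag{5.1}
$$
Moreover, $|D^2G_r-A|\le C(\sigma+|\xi|)$ in case (a), and $D^2G_r\ge A-C(\sigma+|\xi|)$ in case (b).

**Existence.** Choose $\delta_0>0$ small, and then $\eta_0$ small. In case (a), the map $\xi\mapsto\xi-A^{-1}\nabla G_r(\xi)$ is a contraction of $\{|\xi|\le\delta_0\}$. In case (b), $G_r$ is uniformly convex on this ball, and its gradient points outward on the boundary.

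In either case, $G_r$ has exactly one critical point $\xi(r)$ in the ball. It satisfies $|\xi(r)|\le C\sigma$, and the inverse of the Hessian there is uniformly bounded. So $\xi(r)$ is smooth, and (5.1) gives $r|\xi'(r)|\le C\sigma$. Set $\Sigma_r=r\Sigma_{r,\xi(r)}$. Letting $\sigma\downarrow\sqrt\eta$ gives the stated bound on $\xi$.

**Foliation.** The map $\Phi(r\omega)=r\xi(r)+r(1+u_r(\omega))\omega$ satisfies
$$|x|^{-1}|\Phi(x)-x|+|D\Phi-\mathrm{Id}|\le C\sigma$$
for large $|x|$. Cut off $\Phi-\mathrm{id}$ across a large dyadic annulus. The resulting map of $\mathbb R^3$ has differential within $\frac12$ of the identity, so it is a diffeomorphism. Hence the $\Sigma_r$ foliate a neighbourhood of infinity.

By (3.3), the unscaled multiplier satisfies $r^3\lambda=2m+O(\sigma)$ and $r(r^3\lambda)'=O(\sigma)$. Thus $\lambda>0$, $\lambda'<0$ and $\lambda\to0$. This proves conclusion 1.

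**Uniqueness.** Moving the centre by $a$ changes the radial function of $S^2$ by $-a\cdot\omega$ to first order. By the implicit function theorem, every sufficiently small radial graph is therefore $\Sigma(\xi,u)$ for a unique small pair $(\xi,u)$ with $u\perp\mathcal Y_1$.

If this graph is a Hawking sphere of area $4\pi$ for $(g_r,k_r)$, then its multiplier $\lambda=-\mathcal W$ is small. By Lemma 6 it equals $\Sigma_{r,\xi}$, and by Proposition 7, $\xi=\xi(r)$. This proves conclusion 2.

**Index.** The nearby spheres of area $4\pi$ are fibred over $\xi$. By (2.1), each $\Sigma_{r,\xi}$ is critical for $\mathcal H$ in its fibre. The Hessian at $\Sigma_{r,\xi(r)}$ is therefore the direct sum of $4r^{-2}D^2G_r$ and the Hessian along the fibre.

The fibre Hessian is the quadratic form of the symmetric operator $-4\partial_u[\kappa(\mathcal W+\lambda)]$, restricted to $\{z\perp\mathcal Y_1:\int\kappa z=0\}$. This operator equals $2\Delta(\Delta+2)+O(r^{-1})$ as a map $W^{4,2}\to L^2$. By duality and interpolation, the same holds as a map $W^{2,2}\to W^{-2,2}$. So the fibre Hessian is positive definite. Since $D^2G_r$ has the signature of $A$, conclusion 3 follows.

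**Energy.** Let $\mathcal G=\operatorname{Ric}-\frac12Rg$. By (2.2) and Gauss–Bonnet,
$$
\mathcal E(\Sigma_r)=-\frac r{8\pi}\int_{\Sigma_r}\mathcal G(\nu,\nu)\,dA+O(r^{-1}).
$$
Extend $g-\delta$ smoothly to $\mathbb R^3$, and let $\mathcal G'$ and $R'$ be its linearized Einstein tensor and linearized scalar curvature. Then $\mathcal G'$ is divergence-free with trace $-R'/2$. Up to errors $O(r^{-1})$, the energy therefore equals
$$
-\frac1{8\pi}\int_{|x-r\xi|=r}\mathcal G'(x-r\xi,\nu)=\frac1{16\pi}\int_{|x-r\xi|<r}R' .
$$
Since $R'=O(|x|^{-4})$ and $\int_{\mathbb R^3}R'=16\pi E_{\rm ADM}$, this is $E_{\rm ADM}+O(r^{-1})$.

For the derivative we argue as in [LMS, PD]. By (2.1), $\frac d{dr}\mathcal H(\Sigma_r)=16\pi\lambda r$. Combining this with the integral of (2.3) gives
$$
32\pi\frac d{dr}\mathcal E(\Sigma_r)=16\pi-\mathcal H-16\pi\lambda r^2=\int_{\Sigma_r}(4e+P^2)\ge\int_{\Sigma_r}\Big(2R+\frac{4V}H+P^2\Big).
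$$
Applying (2.1) to dilations of $S^2$ gives $\int_{S^2}V_0=-\int_{S^2}\Pi_{\omega\omega}^2$. Together with $R_1\ge-C\sigma|x|^{-4}$ and $|\xi|\le C\sigma$, this proves conclusion 4. ∎

## 6. Proof of Corollary 3

**1.** Here $N\ge0$, so Theorem 2 gives $A>0$.

**2.** The matrix $N$ is monotone in $R_0$, so we may take
$$R_0=|k_0|^2-(\operatorname{tr}k_0)^2=|\Pi|^2-\tfrac12(\operatorname{tr}\Pi)^2.$$
With $z=p\cdot\omega$ and $q=p\cdot a$, the values on $S^2$ are
$$
\begin{array}{c|cccc}
&\Pi_{\omega\omega}&\Pi_{\omega a}&\Pi_{aa}&R_0\\\hline
\text{York}&3z&\frac32(zt+q)&3qt-\frac32z(1-t^2)&\frac92|p|^2+9z^2\\
\text{harmonic}&2z&2q&4qt-2z&8|p|^2+2z^2
\end{array}
$$
The averages of $z^2$, $zt$ and $z^2t^2$ over $S^2$ are $|p|^2/3$, $q/3$ and $(|p|^2+2q^2)/15$. Hence
$$
N_{\rm York}(a,a)=\frac{12\pi}5\big(11|p|^2-13q^2\big),\qquad N_{\rm harm}(a,a)=\frac{16\pi}{15}\big(27|p|^2-31q^2\big).
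$$
Both are at least $-\frac{24}5\pi|p|^2$. By Theorem 2, $A>0$ when $|p|^2<\frac52m^2$. In both cases $2R_0-\Pi_{\omega\omega}^2\ge9|p|^2$ on $S^2$, so monotonicity follows from conclusion 4 of Theorem 1.

**3.** The function $\det(Q+s^2N)$ is a polynomial of degree at most three in $s^2$. By Theorem 2 it is nonzero at $s=0$.

**4.** Boost the isotropic coordinates of the Schwarzschild spacetime. The resulting slices are vacuum and have classical Regge–Teitelboim asymptotics. Their leading terms depend real-analytically on the velocity, which ranges over $(-1,1)$. So $\det A$ is real-analytic in the velocity, and it is nonzero at velocity $0$. ∎

## 7. Proof of Theorem 4

**The model.** Take $m=1$ and
$$
h=\frac{2\delta}{|x|},\qquad\Pi=\sqrt{30}\,\frac{\omega_3\,\omega\otimes\omega}{|x|^2},\qquad R_0=\frac{15\,\omega_3^2}{|x|^4}.
$$
Then $|p|=\sqrt{5/6}$. Formula (1.2) gives $N(a,a)=15\int\omega_3^2(1-3t^2)$, so
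$$A=\operatorname{diag}(24\pi,24\pi,0).$$

We expand $F$ along the axis $\xi=se_3$, with $t=\omega_3$. Here $E=-D^2|x|^{-1}$. The expansion of $|x|^{-1}$ in Legendre polynomials $P_j$ gives
$$
v=-\sum_{j\ge1}\frac{j+2}j(-s)^jP_j(t),\qquad\beta=\sum_{j\ge1}(j+2)(-s)^j\,dP_j(t). \tag{7.1}
$$
Thus $b=O(s^2)$ and $2\int t\phi=4\int tv=16\pi s$. Since $v=3st-2s^2P_2(t)+O(s^3)$, we get
$$F_1\cdot e_3=16\pi s+\tfrac{96}5\pi s^3+O(s^4).$$

In the notation (4.2),
$$
(F_2[R_0]+F_3)\cdot e_3=\frac{15}2\frac d{ds}\int_{S^2}t^2\big(\rho^{-1}-c^3\rho^{-2}\big).
$$
The part of $\rho^{-1}-c^3\rho^{-2}$ that is even in $t$ equals
$$s^2(1-3t^2)+s^4\big(\tfrac12-t^2-\tfrac72t^4\big)+O(s^6).$$
So $(F_2[R_0]+F_3)\cdot e_3=-16\pi s-64\pi s^3+O(s^5)$, and
$$
F(se_3)\cdot e_3=-c_0s^3+O(s^4),\qquad c_0=\tfrac{224}5\pi. \tag{7.2}
$$

**The data.** Let $\ell(r)=1/\log r$ and $\vartheta(r)=6\sin\log\log r$. For large $|x|$, put
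$$
f=\frac{3c_0}{8\pi|x|^4}\Big(\ell(|x|)^2-4\,\ell(|x|)^3\,\vartheta(|x|)\,\omega_3\Big).
$$
Using a Newtonian potential and adding a multiple of $|x|^{-1}$, we find a function $\Psi$ near infinity with
$$
-8\Delta\Psi=R_0+f,\qquad\Psi=1+\frac1{2|x|}+O(|x|^{-2}\log|x|),
$$
and with the corresponding bounds on all derivatives. Set
$$g=\Psi^4\delta,\qquad k=\Pi-\tfrac12(\operatorname{tr}_g\Pi)g.$$
Then $R=\Psi^{-5}(R_0+f)$. Conditions (H1), (H2) and (H3a) hold with $\eta=0$, and $\varepsilon=O(r^{-1}\log r)$.

The tensor $\Pi$ is divergence-free for the exact Schwarzschild metric. Indeed, it has the form $\sqrt{30}\,\omega_3\,\varrho^{-2}\,\mathbf n\otimes\mathbf n$, where $\mathbf n$ is the unit radial covector and $\varrho$ is the area radius. So the momentum and energy densities of $(g,k)$ satisfy
$$
J=\operatorname{div}_g\Pi=O(|x|^{-5}\log|x|),\qquad2\mu=R-\Psi^{-8}R_0=f+O(|x|^{-5}).
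$$
Hence $\mu>|J|$ near infinity.

**No foliation.** Suppose that a foliation as in the theorem exists. Its large leaves have $H>0$, so they can be parametrized continuously by the area radius $r$. As in the uniqueness argument of Section 5, they equal $r\Sigma_{r,\xi(r)}$, where $\xi(r)\to0$ is continuous and $\nabla G_r(\xi(r))=0$.

The function $G_r$ is invariant under rotations about $e_3$. By (3.3), it is strictly convex in $(\xi_1,\xi_2)$ on a fixed neighbourhood of $0$. Hence $\xi(r)=s(r)e_3$.

On the axis,
$$F_2[|x|^{-4}]\cdot e_3=\tfrac{8\pi}3s+O(s^2),\qquad F_2[\omega_3|x|^{-4}]\cdot e_3=-\tfrac{2\pi}3+O(s).$$
Also $r\ell'=-\ell^2$ and $r\vartheta'=O(\ell)$. Therefore (3.3) and (7.2) give
$$
0=\partial_3G_r(se_3)=-c_0\big(s^3-\ell^2s-\ell^3\vartheta\big)+o\big(|s|^3+\ell^3\big).
$$
It follows that the continuous function $y=s/\ell$ is bounded and that $y^3-y-\vartheta\to0$.

Consider an interval, far out, on which $\vartheta$ increases from $-6$ to $6$. On it, $y$ moves from near $-2$ to near $2$. So $y$ takes the value $-\frac12$ and later the value $\frac12$. At these two times $\vartheta$ is close to $\frac38$ and to $-\frac38$ respectively. This contradicts the monotonicity of $\vartheta$ on the interval. ∎

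**Remark (uniqueness is only local).** Let $g$ be the Schwarzschild metric with $m=1$, and let $k$ be the York tensor with $p\ne0$ parallel to $e_3$ and arbitrarily small. By (7.1) and (4.6),
$$|F_1(se_3)|\le C+C\sum_jjs^{2j}\le C(1-s)^{-2}.$$
On the other hand, a disc of radius comparable to $1-s$ around the point of $S_{se_3}$ nearest the origin gives
$$\int_{S_{se_3}}\Pi(\nu,\nu)^2\ge C^{-1}|p|^2(1-s)^{-2}.$$
Hence $\int_0^sF(s'e_3)\cdot e_3\,ds'\to-\infty$ as $s\to1$. Since $A>0$, the function $F(se_3)\cdot e_3$ changes sign in $(0,1)$.

By Proposition 7 and rotational symmetry, for every large $r$ there is a second nearly round Hawking sphere of area $4\pi r^2$. It encloses the origin and has inner radius comparable to $r$. So the centring restriction in conclusion 2 of Theorem 1 cannot be dropped, and the uniqueness statement in [PD, §2] also needs such a restriction.

## References

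- [BE] J.-P. Bourguignon, J.-P. Ezin, *Scalar curvature functions in a conformal class of metrics and conformal transformations*, Trans. Amer. Math. Soc. 301 (1987).
- [CS] J. Corvino, R. Schoen, *On the asymptotics for the vacuum Einstein constraint equations*, J. Differential Geom. 73 (2006).
- [EHLS] M. Eichmair, L.-H. Huang, D. Lee, R. Schoen, *The spacetime positive mass theorem in dimensions less than eight*, J. Eur. Math. Soc. 18 (2016).
- [EK] M. Eichmair, T. Koerber, *Large area-constrained Willmore surfaces in asymptotically Schwarzschild 3-manifolds*, J. Differential Geom. 127 (2024), 105–160.
- [EKMS] M. Eichmair, T. Koerber, J. Metzger, F. Schulze, *Huisken–Yau-type uniqueness for area-constrained Willmore spheres*, Duke Math. J. 173 (2024), 1677–1730.
- [F] A. Friedrich, Ph.D. thesis, Universität Potsdam, 2020.
- [KW] J. Kazdan, F. Warner, *Curvature functions for compact 2-manifolds*, Ann. of Math. 99 (1974).
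- [LMS] T. Lamm, J. Metzger, F. Schulze, *Foliations of asymptotically flat manifolds by surfaces of Willmore type*, Math. Ann. 350 (2011).
- [PD] A. Peñuela Diaz, *Foliations by critical surfaces of the Hawking energy in asymptotically flat initial data sets*, arXiv:2508.13782.
- [RT] T. Regge, C. Teitelboim, *Role of surface integrals in the Hamiltonian formulation of general relativity*, Ann. Physics 88 (1974).
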